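# Soft phonons and the long-time relaxation of the phonon number in a 3D superfluid with a concave acoustic branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a three-dimensional superfluid with a concave acoustic branch, four-phonon collisions thermalize the phonon gas at fixed phonon number, and five-phonon collisions then relax this number. Assuming a Bose law at every instant, Castin and Tsimokha found an exponential approach to equilibrium at a rate $\Gamma_{\rm eq}\propto T^9$. We drop that assumption and find that $\Gamma_{\rm eq}$ is not the long-time rate. Phonons of energy below $\kappa k_{\rm B}T$, with $\kappa\propto T^{2/3}$, leave the Bose law and are damped at a rate $r\Gamma_{\rm eq}$ independent of their wave number. We express the universal number $r$ as an explicit integral. Given the published value of $\Gamma_{\rm eq}$, we prove that $1/4<r<3/5$, and we estimate $r\approx0.34$. Near equilibrium we obtain the phonon number to first order in $\kappa$, with an error controlled at all times. It has a tail $\propto\kappa\,t^{-1/3}e^{-r\Gamma_{\rm eq}t}$, so the limits $T\to0$ and $t\to\infty$ do not commute. For a gas that starts far from equilibrium, matched asymptotics gives the leading correction to the known relaxation law, and a tail $\propto\kappa^{2-r}t^{-2(1+r)/3}e^{-r\Gamma_{\rm eq}t}$.

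**Keywords.** Superfluid, concave acoustic branch, five-phonon collisions, soft phonons, kinetic equations, long-time tails

## 1. Problem statement

We study an isolated, homogeneous three-dimensional superfluid of number density $\rho$, made of particles of mass $m$. It is cold enough that its only excitations are phonons $\phi$, on a concave branch

$$\hbar\omega_q=\hbar cq\Big[1+\frac\gamma8(q\xi)^2+\dots\Big],\qquad\gamma<0,\qquad\xi=\frac{\hbar}{mc}.\tag{1}$$

The phonons interact through the cubic Hamiltonian of quantum hydrodynamics [2]. Its small-angle coupling is proportional to $1+\Lambda$, where $\Lambda=\rho\mu_0''/3\mu_0'$ and $\mu_0(\rho)$ is the ground-state chemical potential. The phonon distribution is isotropic, $T$ is its final temperature, and $\epsilon=k_{\rm B}T/mc^2\ll1$.

On such a branch a phonon cannot decay. The fastest collisions are $2\phi\leftrightarrow2\phi$, with a rate $\propto T^7$ [2,4]. The phonon number changes through the slower collisions $2\phi\leftrightarrow3\phi$ [3]. Castin and Tsimokha [1] computed the five-phonon amplitude and, taking the distribution to be a Bose law of fugacity $z(t)$, obtained a closed equation for $z$, their Eq. (47). It predicts

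$$1-z(t)\sim e^{B-\Gamma_{\rm eq}t}\qquad(t\to\infty),\tag{2}$$

where $B$ depends on the initial fugacity and

$$\Gamma_{\rm eq}=\frac C\chi\,\Gamma_5,\qquad\Gamma_5=\frac{2\cdot3^5}{(4\pi)^7}\frac{(1+\Lambda)^6\epsilon^9}{\gamma^2(\rho\xi^3)^3}\frac{mc^2}\hbar,\qquad\chi=2\zeta(2)-\frac{3\zeta(3)^2}{2\zeta(4)}\simeq1.2873.\tag{3}$$

The constant $C=5.422(3)\times10^4$, called $C_\phi(1)$ in [1], is the only numerical input we use.

The Bose law cannot hold at all wave numbers, because the four-phonon damping rate vanishes as $q^3$ [4]. This rate falls below $\Gamma_{\rm eq}$ for $\hbar cq<\kappa k_{\rm B}T$, where (Section 2)

$$\kappa^3\simeq3.51\,\frac{(1+\Lambda)^2\epsilon^2}{|\gamma|\rho\xi^3}.\tag{4}$$

If the factor multiplying $\epsilon^2$ in the fraction equals one, $\kappa$ is $0.33$ at $\epsilon=0.1$ and still $0.07$ at $\epsilon=0.01$.

Our aim is to determine what these soft phonons do to the relaxation law. Section 2 sets up the coupled kinetic equations. Section 3 shows that soft phonons are damped at a constant rate $r\Gamma_{\rm eq}$ with $r<1$. Section 4 solves the linearized equations to first order in $\kappa$. It confirms the rate in (2) when $T\to0$ at fixed $\Gamma_{\rm eq}t$, and shows that it fails at later times. These results are proved within the kinetic equations. Section 5 treats the nonlinear trajectory of [1] by matched asymptotics, which is a controlled expansion in the physicist's sense but not a proof.

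Several ideas have precedents. Castin [5] showed that the slow four-phonon damping of soft modes produces power laws in time, but kept to $t\ll T^{-9}$. Sound absorption by thermal phonons of finite lifetime is a classical subject [6,7], and note 5 of [5] uses it to estimate a $T^9$ rate. A chemical potential that depends on frequency below a critical frequency is familiar for the cosmic background radiation [8,9]. Soft-leg factorization goes back to electrodynamics [10] and has been applied to superfluids [11]. The methods of Section 4 are those used for a level coupled to a continuum [12] and for gapless collision operators [13,14]. To our knowledge, the coefficient $r$, the inequality $r<1$ and the resulting relaxation laws are new.

**Note on the range of validity.** The kinetic equations describe a mode of reduced wave number $k=\hbar cq/k_{\rm B}T$ as long as its energy denominators, of order $k_{\rm B}T\epsilon^2k$, exceed the width $\propto T^7$ of the thermal phonons. This requires $k\gg\epsilon^4\propto\kappa^6$, which is amply satisfied for $k\sim\kappa$. Finite-angle corrections to the four-phonon rate conserve the phonon number and have relative size $\epsilon^2/k\sim\kappa^2$ there. The modes $k\lesssim\kappa^6$ carry a fraction at most of order $\kappa^6$ of the signal. They should therefore matter only for $\Gamma_{\rm eq}t\gtrsim(5/r)\ln(1/\kappa)$, well after the crossover at $(1-r)^{-1}\ln(1/\kappa)$ found below. We do not treat these modes, and the limit $t\to\infty$ always refers to the kinetic equations.

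## 2. Kinetic equations for collisions $2\phi\leftrightarrow2\phi$ and $2\phi\leftrightarrow3\phi$

Consider a small-angle collision with $n=4$ or $5$ legs, of which legs 1 and 2 are incoming. Leg $a$ has a signed wave number $p_a=\pm k_a$, positive if it is incoming. Its direction is a transverse vector $\mathbf w_a\in\mathbb R^2$, in units of $(3|\gamma|/4)^{1/2}\epsilon$. The conservation laws impose $\sum p_a=0$ and define the shell measure

$$d\sigma_n=\delta^2(\mathbf w_1)\,\delta^2\Big(\sum_ap_a\mathbf w_a\Big)\,\delta(\mathcal Q)\prod_ad^2w_a,\qquad\mathcal Q=\sum_ap_a\Big(w_a^2-\frac{p_a^2}3\Big).\tag{5}$$

The first delta function only removes the common translation of the $\mathbf w_a$. Set

$$p_{ab}=p_a+p_b,\qquad\mathbf w_{ab}=\mathbf w_a-\mathbf w_b,\qquad D_{ab}=w_{ab}^2+p_{ab}^2,\qquad P_{ab}=p_{ab}^2/D_{ab}.$$

The reduced amplitudes are

$$\mathcal M_4=p_3p_4P_{12}+p_2p_4P_{13}+p_2p_3P_{14},\qquad\mathcal M_5=\sum_{\{ab\},\{cd\},e}p_eP_{ab}P_{cd}.\tag{6}$$

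The sum runs over the 15 splittings of five legs into two pairs and a single leg. The amplitude in Eq. (28) of [1] equals $-\frac{16}9\mathcal M_5$. We define

$$U_4=\frac1{2\pi^2}\int d\sigma_4\,\mathcal M_4^2=\min_ak_a^3,\qquad U_5=\frac8{9\pi}\int d\sigma_5\,\mathcal M_5^2.\tag{7}$$

The angular integral $I_{\rm ang}$ of [1] is $k_1\cdots k_5\,U_5$. The four-phonon angular integration was done in [5], and we recover it in Appendix A.

We count phonons in units of $\mathcal V(k_{\rm B}T/\hbar c)^3/2\pi^2$, with $\mathcal V$ the volume, so that $N=\int k^2n_k\,dk$. For any test function $\psi$, the golden rule gives

$$\frac d{dt}\int k^2n_k\psi_k\,dk=\sum_{n=4,5}\Gamma_n\int d^nk\;\delta\Big(\sum p_a\Big)\Big(\prod k_a\Big)U_n\,\mathcal B\,\Big(\sum_{\rm out}\psi-\sum_{\rm in}\psi\Big),\tag{8}$$

where $\mathcal B=\prod_{\rm in}n_k\prod_{\rm out}(1+n_k)-\prod_{\rm out}n_k\prod_{\rm in}(1+n_k)$. The five-phonon term is that of [1]. Appendix A gives

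$$\Gamma_4=\frac{27}{256\pi^3}\frac{(1+\Lambda)^4\epsilon^7}{|\gamma|(\rho\xi^3)^2}\frac{mc^2}\hbar,\qquad\text{and we define}\quad\kappa^3=\frac{\Gamma_{\rm eq}}{32\zeta(4)\Gamma_4},\tag{9}$$

which is (4). From now on, **time is measured in units of $1/\Gamma_{\rm eq}$**.

Near equilibrium we write $n_k=\bar n_k+\bar n_k(1+\bar n_k)\varphi(k)$ with $\bar n_k=1/(e^k-1)$. We introduce

$$j(k)=\frac{k}{2\sinh(k/2)},\qquad\langle\varphi,\psi\rangle=\int_0^\infty j^2\varphi\,\psi\,dk .$$

Equation (8) becomes $\partial_t\varphi=-L\varphi$, with

$$\langle\varphi,L\varphi\rangle=\frac{\mathcal D_4(\varphi)}{\kappa^3}+\mathcal D_5(\varphi),\qquad\mathcal D_n(\varphi)=\int d\Omega_n\Big(\sum_{\rm in}\varphi-\sum_{\rm out}\varphi\Big)^2,\tag{10}$$

$$d\Omega_n=c_n\,U_n\,\delta\Big(\sum p_a\Big)\prod_aj(k_a)\,dk_a,\qquad c_4=\frac1{32\zeta(4)},\qquad c_5=\frac\chi C.\tag{11}$$

The definition of $C$ in [1] is equivalent to $\int d\Omega_5=\chi$.

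Let $m_4(k)$ be the sum of the four one-leg marginal densities of $\Omega_4$. Let $m_{\rm in}(k)$ and $m_{\rm out}(k)$ be the corresponding sums over the incoming and outgoing legs of $\Omega_5$. The damping rates of mode $k$ are then $m_4/\kappa^3j^2$ and $(m_{\rm in}+m_{\rm out})/j^2$. Appendix A shows that

$$m_4(k)\sim k^3\qquad(k\to0).\tag{12}$$

Energy conservation allows us to take $\varphi$ orthogonal to the function $k$. A change of fugacity at fixed energy is described by the chemical mode

$$\varphi_{\rm c}=1-\frac{\zeta(3)}{4\zeta(4)}k,\qquad\|\varphi_{\rm c}\|^2=\langle\varphi_{\rm c},L\varphi_{\rm c}\rangle=\chi,\qquad\delta N=\langle\varphi_{\rm c},\varphi\rangle.\tag{13}$$

Keeping this mode alone gives $\delta N\propto e^{-t}$, as in (2).

## 3. Collision amplitude $2\phi\to3\phi$ and damping rate for a soft phonon

Let $\lambda=k_1+k_2$. Appendix B establishes the uniform bound

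$$0\le U_5\le50\pi^2\lambda^3,\tag{14}$$

and justifies the exchange of limit and integral made below.

Let the outgoing wave number $k_5$ tend to zero at fixed directions. The three terms of $\mathcal M_5$ with $e=5$ vanish. In the others, $P_{a5}$ multiplies a sum over the three remaining legs. This sum equals $\mathcal M_4/p_a$, because $P_{ab}/p_ap_b=P_{cd}/p_cp_d$ on the four-phonon shell. Hence

$$\mathcal M_5\to\mathcal M_4\sum_{a=1}^4\frac{p_a}{w_{a5}^2+p_a^2}.\tag{15}$$

The square of this sum can be integrated over $\mathbf w_5$ with one Feynman parameter:

$$\int\frac{k_ak_b\,d^2w_5}{(w_{a5}^2+k_a^2)(w_{b5}^2+k_b^2)}=\pi f(S_{ab}),\qquad S_{ab}=\frac{w_{ab}^2+(k_a-k_b)^2}{4k_ak_b},\qquad f(S)=\frac{\operatorname{arsinh}\sqrt S}{\sqrt{S(1+S)}}.\tag{16}$$

We obtain

$$U_5\to\frac89\int d\sigma_4\,\mathcal M_4^2\,\Sigma,\qquad\Sigma=\sum_{a,b=1}^4\operatorname{sgn}(p_ap_b)f(S_{ab})\ge0.\tag{17}$$

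The four diagonal terms of $\Sigma$ equal one. They describe absorption by a single collision-broadened phonon. The off-diagonal terms are interferences between legs, and they bring $\Sigma$ down from 4 to about 1.

If the soft phonon is incoming, the remaining legs would form a forbidden process $1\phi\to3\phi$, and $U_5\to0$. Dominated convergence, with (14), now gives

$$m_{\rm in}(0^+)=0,\qquad m_{\rm out}(0^+)=r\equiv\frac{8\chi}{3C}\int d^4k\;\delta\Big(\sum p_a\Big)\prod_aj(k_a)\int d\sigma_4\,\mathcal M_4^2\,\Sigma.\tag{18}$$

The five-phonon damping rate thus tends to a constant, $r\Gamma_{\rm eq}$ in physical units. The number $r$ is the same for every concave superfluid.

Appendix A puts (18) in explicit form. Let $(\alpha_1,\alpha_2,\alpha_3)$ be uniformly distributed on the simplex $\alpha_i>0$, $\sum\alpha_i=1$. Let $\boldsymbol\nu$ be an independent unit vector of $\mathbb R^3$ with density $5\nu_3^4/4\pi$. Denote the average by $\mathbb E$, and set

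$$x,y=\sqrt{\alpha_1}\,\nu_1\pm\sqrt{\alpha_2}\,\nu_2,\qquad R_0=\frac{1-x^2}{1-y^2},\qquad R_\pm=\frac{(1-x)(1\mp y)}{(1+x)(1\pm y)}.\tag{19}$$

The four wave numbers are $k_{1,2}=\lambda(1\pm x)/2$ and $k_{3,4}=\lambda(1\pm y)/2$. With $F(v)=f(1/v-1)$,

$$\Sigma=4+2\sum_{\varsigma=\pm1}\Big[F(R_0^\varsigma\alpha_3)-f\Big(R_+^\varsigma\frac{\alpha_2}{\alpha_3}\Big)-f\Big(R_-^\varsigma\frac{\alpha_1}{\alpha_3}\Big)\Big],\tag{20}$$

$$\boxed{r=\frac{\pi^2\chi}{15\,C}\,\mathbb E[h\,\Sigma],\qquad h(x,y)=\int_0^\infty d\lambda\,\lambda^5\prod_{a=1}^4j(k_a).}\tag{21}$$

Appendix C proves that

$$\boxed{\tfrac14<r<\tfrac35.}\tag{22}$$

What follows needs only $0<r<1$, and this would hold for any $C>3.23\times10^4$. An expansion of (21) to second order in $x$ and $y$ gives the estimate $r\approx0.34$.

The normalization can be checked against [1]. When $k_2$ and $k_4$ are also small, (20) gives $\Sigma\to2$, so that $U_5\to2(4\pi/3)^2\min(k_2,k_4)^3$. This matches case (d) in the footnote of [1] on the low-wave-number behavior of $I_{\rm ang}$.

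## 4. Relaxation kinetics near equilibrium

Take any real initial perturbation $\varphi_0$ of finite norm and zero energy, with a finite limit $\varphi_0(0)$ at $k=0$. It need not be of Bose form. Set

$$a_0=\frac{\delta N(0)}\chi,\qquad G(t)=\Gamma(\tfrac43)\,t^{-1/3}e^{-rt}.$$

Our main result is that, for every $\eta>0$, as $\kappa\to0$,

$$\boxed{\begin{aligned}\delta N(t)={}&\delta N(0)e^{-t}+\kappa(1-r)\int_0^tdt'\,G(t-t')\,e^{-t'}\big[\varphi_0(0)-a_0+(1-r)a_0t'\big]\\&+o(\kappa)\,e^{-(r-\eta)t},\end{aligned}}\tag{23}$$

where the $o(\kappa)$ is uniform over all $t\ge0$. At large $t$ the term of order $\kappa$ behaves as

$$\kappa\,\varphi_0(0)\,\Gamma(\tfrac43)\,t^{-1/3}e^{-rt}.\tag{24}$$

It overtakes the first term at $t\simeq(1-r)^{-1}\ln(1/\kappa)$.

For the Bose initial state $\varphi_0\propto\varphi_{\rm c}$, let $R(t)=\delta N(t)/\delta N(0)$. We also show that

$$\boxed{\lim_{t\to\infty}\lim_{\kappa\to0}\frac{-\ln R(t)}t=1,\qquad\lim_{\kappa\to0}\lim_{t\to\infty}\frac{-\ln R(t)}t=r.}\tag{25}$$

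Let $L_\perp$ be the compression of $L$ to the functions orthogonal to both $1$ and $k$. The proof rests on the following property, established in Appendix D. For any $s>-r$, the operator $s+L_\perp$ is positive definite when $\kappa$ is small. Moreover, for any real $g$ in that subspace with a finite limit $g(0)$,

$$\lim_{\kappa\to0}\frac1\kappa\langle g,(s+L_\perp)^{-1}g\rangle=g(0)^2\int_0^\infty\frac{dX}{s+r+X^3}.\tag{26}$$

The right-hand side is the Laplace transform of $g(0)^2G(t)$. The left-hand side is the limit of the Laplace transforms of the positive, decreasing functions $\kappa^{-1}\langle g,e^{-L_\perp t}g\rangle$. By the continuity theorem [15] and monotonicity, these functions converge at each $t>0$. Their integrals against $e^{(r-\eta)t}$ also converge, by (26). Scheffé's lemma and polarization then give

$$\int_0^\infty dt\;e^{(r-\eta)t}\,\big|\kappa^{-1}\langle g,e^{-L_\perp t}g'\rangle-g(0)g'(0)G(t)\big|\to0\tag{27}$$

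for any two such functions $g$ and $g'$.

The chemical mode is coupled to this subspace by

$$b=L\varphi_{\rm c}-\varphi_{\rm c}=\frac{m_{\rm out}-m_{\rm in}}{j^2}-\varphi_{\rm c}.$$

By (13), $b$ is orthogonal to $1$ and $k$. By (14) it has finite norm, and by (18), $b(0)=r-1$. Eliminating the component of $\varphi$ orthogonal to $\varphi_{\rm c}$ gives the exact equation

$$\frac d{dt}\delta N=-\delta N+\frac1\chi\int_0^tdt'\,M(t-t')\,\delta N(t')-\langle b,e^{-L_\perp t}(\varphi_0-a_0\varphi_{\rm c})\rangle,\tag{28}$$

with $M(t)=\langle b,e^{-L_\perp t}b\rangle\ge0$.

Work in the norm $\sup_te^{(r-\eta)t}|\cdot|$. Convolution with $e^{-t}$ is bounded in this norm because $r<1$. Convolution with $M$ has norm $O(\kappa)$, by (27). The iterative solution of (28) therefore converges, and the terms beyond first order are $O(\kappa^2)$. By (27), we may replace $M$ by $\kappa(1-r)^2G$, and the last scalar product by $\kappa(r-1)[\varphi_0(0)-a_0]G$. This proves (23).

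For (25), the first limit follows from (23). In the second, the inner limit exists because $R$ is a positive mixture of exponentials, and (23) shows that it is at least $r-\eta$ for small $\kappa$.

Conversely, the spectral measure of $L_\perp$ in the vector $b$ has weight in $[0,r+\eta]$ for small $\kappa$. Otherwise $e^{(r+\eta)t}M(t)/\kappa$ would be nonincreasing, whereas its limit grows at large $t$. Hence $M(t)\ge{\rm const}\times e^{-(r+\eta)t}$. For $\varphi_0=\varphi_{\rm c}$ the last term of (28) vanishes and every term of the iteration is positive. So $R(t)\ge{\rm const}\times e^{-(r+\eta)t}$ as well, which completes the proof.

The soft phonons also affect the mean relaxation time. Equations (26) and (28) give

$$\int_0^\infty R\,dt=1+\frac{2\pi(1-r)^2}{3\sqrt3\,\chi\,r^{2/3}}\,\kappa+o(\kappa).\tag{29}$$

The leading relative correction to the $T^{-9}$ law is thus of order $T^{2/3}$, although the collision kernels have corrections of order $T^2$ only.

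## 5. Relaxation kinetics of the fugacity far from equilibrium

We now start, as in [1], from a Bose law whose fugacity is not close to one. Let $n^{\rm B}_k$ be the Bose law followed by the thermal phonons at time $t$, and let $\mu=-\ln z$.

While $\mu$ is of order one, a soft mode is held to $n^{\rm B}_k$ at a rate of order $\mu k^2/\kappa^3$. It escapes only for $k\lesssim\kappa^{3/2}$, and the resulting change in $N$ is $O(\kappa^3\ln\kappa)$. The equation of [1] holds to this accuracy. Larger corrections build up when $\mu$ becomes comparable to $\kappa$. We therefore set

$$t_*=B+\ln(1/\kappa),\qquad\tau=t-t_*,\qquad k=\kappa X,$$

so that $\mu\simeq\kappa e^{-\tau}$ by (2).

In (8), single out one soft leg and replace the other occupation numbers by $n^{\rm B}$. The limits (12) and (18) give, for $k,\mu\ll1$,

$$\partial_tn_k=\frac{k^2}{\kappa^3}\big[1-(k+\mu)n_k\big]+r\Big(\frac1k-n_k\Big).\tag{30}$$

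The first term drives the mode towards the current chemical potential, and the second towards zero chemical potential.

Three effects have been left out. Collisions with a second phonon in the layer $k\sim\kappa$ have relative weight $O(\kappa)$. The temperature differs from its final value by a relative amount $O(\mu)=O(\kappa)$. The thermal phonons deviate from a Bose law at relative order $\kappa^3$.

Writing $n_k=(1-Y)/k$, we get

$$\partial_\tau Y=X^2e^{-\tau}(1-Y)-(r+X^3)Y.\tag{31}$$

Only one solution stays bounded as $\tau\to-\infty$, as matching to the earlier stage requires. In terms of the upper incomplete gamma function, it is

$$Y=v^{r+X^3}e^v\,\Gamma(1-r-X^3,v),\qquad v=X^2e^{-\tau}.\tag{32}$$

The Bose law corresponds to $Y=1/(1+Xe^\tau)$. Compared with it, the layer lacks $\kappa^2A(\tau)$ phonons, where

$$A(\tau)=\int_0^\infty dX\,X\Big[Y(X,\tau)-\frac1{1+Xe^\tau}\Big].\tag{33}$$

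The bracket is $O(X^{-4})$ at large $X$, and $A\to0$ as $\tau\to-\infty$. The missing energy is smaller by a factor $\kappa$ and can be neglected.

Let $\Delta=N_{\rm eq}-N$. Write the equation of [1] as $\dot\Delta_0=-\mathcal F(\Delta_0)$, where $\mathcal F'(0)=1$. In the actual gas, the Bose part has a deficit $\Delta-\kappa^2A$. Four-phonon collisions conserve $N$, and by (30) the five-phonon collisions supply an additional $r\kappa^2A$ phonons per unit time to the layer. Hence

$$\dot\Delta=-\mathcal F(\Delta-\kappa^2A)-r\kappa^2A .$$

Linearizing in $\Delta-\Delta_0$ and $\kappa^2A$, we obtain the corrected relaxation law

$$\boxed{N_{\rm eq}-N(t)\simeq\Delta_0(t)+(1-r)\,\kappa^2\int_{-\infty}^\tau d\tau'\,e^{-(\tau-\tau')}A(\tau').}\tag{34}$$

For $\tau\gg1$ the integral (33) is dominated by $X\sim\tau^{-1/3}$, where $Y\simeq\Gamma(1-r)X^{2r}e^{-(r+X^3)\tau}$. Laplace's method gives

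$$A(\tau)\sim\frac13\Gamma(1-r)\Gamma(\beta)\,\tau^{-\beta}e^{-r\tau},\qquad\beta=\frac{2(1+r)}3.\tag{35}$$

Since $r<1$, the last term of (34) is then equivalent to $\kappa^2A(\tau)$. For $1\ll\tau=O(\ln(1/\kappa))$ we find

$$\boxed{N_{\rm eq}-N(t)\simeq\chi e^{B-t}+\frac13\Gamma(1-r)\Gamma(\beta)\,e^{rB}\,\kappa^{2-r}\,\frac{e^{-rt}}{(t-t_*)^\beta}.}\tag{36}$$

The exponent $\beta$ differs from the $1/3$ of (24) because softer modes leave the Bose law earlier, and so have had longer to relax.

The fugacity of the thermal phonons follows from $\chi(1-z)\simeq\Delta-\kappa^2A$. The correction to this difference obeys the equation $\dot u+u=-\kappa^2(\dot A+rA)$, and $\dot A+rA\sim-\beta A/\tau$. The law (2) is therefore replaced by

$$\boxed{1-z(t)\simeq e^{B-t}+\frac{\Gamma(1-r)\Gamma(1+\beta)\,e^{rB}}{3\chi(1-r)}\,\kappa^{2-r}\,\frac{e^{-rt}}{(t-t_*)^{1+\beta}}.}\tag{37}$$

With $r\approx0.34$, the final relaxation is about three times slower than (2) predicts, and $\beta\approx0.89$.

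## Appendix A. Four-phonon collisions

### A.1 Geometry of the energy shell

By homogeneity, take $\lambda=1$. Let $K=k_1k_2k_3k_4$ and $s_{ab}=p_ap_bD_{ab}$. For each splitting into two pairs, $\mathcal Q=(s_{ab}-s_{cd})/p_{ab}$. On the shell, therefore, $s_{ab}=s_{cd}$ and $\mathcal M_4=K\sum_{b\ne1}p_{1b}^2/s_{1b}$.

Up to a translation, momentum conservation gives

$$\mathbf w_1=k_2\boldsymbol\theta,\qquad\mathbf w_2=-k_1\boldsymbol\theta,\qquad\mathbf w_3=k_4\boldsymbol\theta',\qquad\mathbf w_4=-k_3\boldsymbol\theta'.$$

Then $s_{12}=k_1k_2(1+\theta^2)=k_3k_4(1+\theta'^2)$. If $\Phi$ is the angle between $\boldsymbol\theta$ and $\boldsymbol\theta'$, the measure is $d\sigma_4=(\pi^2/K)\,ds_{12}\,d\Phi/2\pi$.

Put $s_{12}=4K/\alpha_3$ and $\alpha_3=1-u^2$, with $\max(|x|,|y|)\le u<1$. Substitution gives $s_{14}=-\alpha_1s_{12}$ and $s_{13}=-\alpha_2s_{12}$, where

$$\alpha_{1,2}=\tfrac12\Big[u^2\pm xy\pm\sqrt{(u^2-x^2)(u^2-y^2)}\,\cos\Phi\Big].\tag{A1}$$

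Now introduce two unit vectors $\mathbf a$ and $\mathbf a'$ of $\mathbb R^3$, with polar cosines $x/u$ and $y/u$ about an axis $\boldsymbol\nu$, and with azimuths differing by $\Phi$. If $\Theta$ is the angle between them, (A1) reads $\alpha_1=u^2\cos^2(\Theta/2)$ and $\alpha_2=u^2\sin^2(\Theta/2)$.

Resolve $\boldsymbol\nu$ along $\mathbf a+\mathbf a'$, $\mathbf a-\mathbf a'$ and $\mathbf a\times\mathbf a'$. This gives $p_{14}=(x+y)/2=\sqrt{\alpha_1}\,\nu_1$ and $p_{13}=(x-y)/2=\sqrt{\alpha_2}\,\nu_2$, which is (19). It follows that $\mathcal M_4=K(1-\nu_1^2-\nu_2^2)/s_{12}=K\nu_3^2/s_{12}$. Restoring $\lambda$,

$$d\sigma_4\,\mathcal M_4^2=\frac{\pi^2}2\lambda^3\,\nu_3^4\;u\,du\,\frac{d\Phi}{2\pi}.\tag{A2}$$

We also have $\delta(\sum p_a)\,d^4k=\lambda^2d\lambda\,dx\,dy/4$. The measure $u\,du\,dx\,dy\,d\Phi/2\pi$ equals $4u^3du$ times the uniform law of $(\mathbf a,\mathbf a')$. Under it, $(\alpha_i)$ is uniform on the simplex and $\boldsymbol\nu$ is independent and isotropic. This turns (18) into (21).

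Finally, at $\lambda=1$, $1+S_{ab}=s_{ab}/4k_a^2k_b^2$ for legs on the same side, and $S_{ab}=-s_{ab}/4k_a^2k_b^2$ for legs on opposite sides. This gives (20).

### A.2 The kernel and its soft limit

By symmetry, take $x\ge|y|$. Averaging over $\Phi$ with (A1), we find that $1/\alpha_{1,2}$ has mean $2/[u(x\pm y)]$, and $1/\alpha_{1,2}^2$ has mean $4(u^2\pm xy)/[u(x\pm y)]^3$. Since $\alpha_1+\alpha_2=u^2$, the mean of $\nu_3^4$ is

$$1-\frac{3x}{2u}+\frac{x^3}{2u^3}.$$

Its integral against $u\,du$ over $[x,1]$ is $(1-x)^3/2$. With (A2), this proves $U_4=\min k_a^3$.

To normalize the rate, recall from [1] that a vertex equals $g_0[kk'(k+k')/\mathcal V]^{1/2}$, with $g_0^2=9(mc^2)^2(1+\Lambda)^2\epsilon^3/8\rho$. An energy denominator has modulus $\varepsilon_0|s_{ab}/p_{ab}|$, with $\varepsilon_0=3|\gamma|\epsilon^2k_{\rm B}T/8$. The four-phonon amplitude is thus $g_0^2\mathcal M_4/(\varepsilon_0\mathcal V\sqrt K)$. The golden rule, with symmetry factor $1/8$, gives

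$$\Gamma_4=\frac{g_0^4}{128\pi^3\hbar\,\varepsilon_0^3}\Big(\frac{3|\gamma|\epsilon^2}4\Big)^2\Big(\frac{k_{\rm B}T}{\hbar c}\Big)^6,$$

which is (9). Lastly, expanding the Bose factors,

$$\int_0^\infty\!\!\int_0^\infty j(k)j(k')j(k+k')\,dk\,dk'=4\sum_{l,n\ge1}\frac{\min(l,n)}{l^3n^2}=8\zeta(4).$$

Dominated convergence then gives (12).

## Appendix B. Bound and soft limit of the five-phonon kernel

Fix one term of $\mathcal M_5$. Use as coordinates $\mathbf w_{ab}$, $\mathbf w_{cd}$ and the difference $\mathbf W$ between the $p$-weighted mean directions of the two pairs. Then $d\sigma_5=p_e^{-2}\delta(\mathcal Q)\,d^2w_{ab}\,d^2w_{cd}\,d^2W$, and

$$\mathcal Q=\frac{s_{ab}}{p_{ab}}+\frac{s_{cd}}{p_{cd}}-\frac{p_{ab}p_{cd}}{p_e}\,(W^2+p_e^2).$$

Integrate over $\mathbf W$ and use $\int P_{ab}^2\,d^2w_{ab}=\pi p_{ab}^2$:

$$\int d\sigma_5\,(p_eP_{ab}P_{cd})^2=\frac{\pi|p_e|}{|p_{ab}p_{cd}|}\int d^2w_{ab}\,d^2w_{cd}\;P_{ab}^2P_{cd}^2\,\mathbf 1_{W^2>0}\;\le\;\pi^3|p_ep_{ab}p_{cd}|.\tag{B1}$$

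Here $W^2$ is the value fixed by $\mathcal Q=0$. The numbers $p_e$, $p_{ab}$ and $p_{cd}$ sum to zero and have modulus at most $\lambda$, so their product has modulus at most $\lambda^3/4$. Minkowski's inequality over the 15 terms gives (14).

Now let $k_5\to0$, the other wave numbers tending to generic values. Use as coordinates $\mathbf w_{34}$, the direction of $\mathbf w_{12}$, and $\mathbf w_5$ measured from the mean direction of legs 1 and 2. In these coordinates the density of $d\sigma_5$ converges almost everywhere to that of $d\sigma_4\,d^2w_5$.

The three terms with $e=5$ tend to zero in norm, by (B1). Each of the other twelve converges almost everywhere. By dominated convergence in (B1), its norm tends to the norm of its limit. These two facts together imply convergence in $L^2$, which proves (17).

If the soft leg is incoming, the three terms in which it is the single leg again vanish. In the other twelve, the indicator in (B1) tends to that of the $1\phi\to3\phi$ shell. This shell is empty, since $\mathcal Q<0$ for such a process. Hence $U_5\to0$.

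## Appendix C. Bounds on $r$

### C.1 The thermal weight and the equal-wave-number values

We have

$$j(k_1)j(k_2)=\frac{\lambda^2(1-x^2)}{8\,[\cosh(\lambda/2)-\cosh(\lambda x/2)]}.$$

The bracket decreases with $x^2$. Its power series shows that the bracket divided by $1-x^2$ increases with $x^2$. Therefore $H=h/h(0,0)$ obeys

$$H_0\equiv(1-x^2)(1-y^2)\le H\le1.\tag{C1}$$

Expanding in exponentials gives $h(0,0)=\frac{32}3\,9!\,[\zeta(7)-\zeta(9)]$. Thus

$$r=r_*\,\mathbb E[H\Sigma],\qquad r_*=258048\,\pi^2\,[\zeta(7)-\zeta(9)]\,\frac\chi C=0.3834(3).\tag{C2}$$

Both $x$ and $y$ are distributed as $u\nu_1$, with density $\frac54(1-|x|)^3(1+3|x|)$. At fixed $(\alpha_i)$, the mean of $x^2$ is $u^2/7$. Consequently

$$\mathbb E[x^2]=\frac2{21},\qquad\mathbb E\Big[\frac{x^2}{1-x^2}\Big]=14-20\ln2.\tag{C3}$$

Let $\Sigma_0\ge0$ be the value of $\Sigma$ at $x=y=0$ for the same $(\alpha_i)$. Since $\int_0^Sf=\operatorname{arsinh}^2\sqrt S$, its average over $\Theta$ is

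$$4+4(1-u^2)\frac{\operatorname{artanh}u}u-8(1-u^2)\frac{\operatorname{artanh}^2u}{u^2}.$$

Integrate the last term by parts and use $\int_0^1u^{2n}\operatorname{artanh}u\,du=\big(\ln2+\frac12\sum_{l=1}^n\frac1l\big)/(2n+1)$. This gives

$$\mathbb E[\Sigma_0]=\tfrac8{15}(13-16\ln2)\simeq1.01848,\qquad\mathbb E[u^2\Sigma_0]=\tfrac8{63}(29-32\ln2)\simeq0.86594.\tag{C4}$$

### C.2 Two inequalities

For $0<v\le1$, $F(v)=1-\sum_{n\ge1}2(1-v)^n/(4n^2-1)$. This series shows that $F$ is concave, and that $vF'(v)$ increases from $0$ to $2/3$. So $F$ is also convex in $\ln v$, and

$$0\le F(Rv)+F(v/R)-2F(v)\le\tfrac23\,(R+R^{-1}-2).\tag{C5}$$

Next, $f(S)=\int_0^1d\vartheta/(1+\sigma)$ with $\sigma=(1-\vartheta^2)S$. The second derivative of $1/(1+\sigma)$ with respect to $\ln\sigma$ has modulus at most $1/(6\sqrt3)$. The exact second difference is

$$\frac1{1+R\sigma}+\frac1{1+\sigma/R}-\frac2{1+\sigma}=\frac{(R+R^{-1}-2)\,\sigma(\sigma-1)}{(1+\sigma)(1+R\sigma)(1+\sigma/R)}.$$

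Hence

$$-\frac{\ln^2R}{6\sqrt3}\le f(RS)+f(S/R)-2f(S)\le(R+R^{-1}-2)\int_0^1d\vartheta\,\frac{\sigma(\sigma-1)_+}{(1+\sigma)^3}.\tag{C6}$$

### C.3 Upper bound, lower bound and estimate

For the upper bound, note that $\mathbb E[R_0^{\pm1}]\le\mathbb E[1/(1-y^2)]-\mathbb E[x^2]$. Also,

$$\ln^2R_++\ln^2R_-=8(\operatorname{artanh}^2x+\operatorname{artanh}^2y),\qquad\operatorname{artanh}^2x\le\frac{x^2}{1-x^2}.$$

With (C1) and (C3)–(C6),

$$\mathbb E[H\Sigma]\le\mathbb E[\Sigma_0]+\frac83\Big(14-20\ln2-\frac2{21}\Big)+\frac{16}{3\sqrt3}(14-20\ln2)<1.553.$$

By (C2), $r<0.596$.

For the lower bound, use the identity $H_0(R_++R_+^{-1}-2)=16\alpha_1\nu_1^2$. This quantity has mean $16/21$. It is independent of $S=\alpha_2/\alpha_3$, whose density is $(1+S)^{-2}$. For $\sigma\ge1$, the density of $\sigma=(1-\vartheta^2)S$ is at most $(1+\sigma)^{-2}$. The integral in (C6) therefore has mean at most

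$$\int_1^\infty\frac{\sigma(\sigma-1)}{(1+\sigma)^5}\,d\sigma=\frac1{32}.$$

The same holds for $R_-$. Using $H_0\ge1-x^2-y^2$ in the term containing $\Sigma_0$,

$$\mathbb E[H\Sigma]\ge\mathbb E[\Sigma_0]-\frac27\,\mathbb E[u^2\Sigma_0]-4\cdot\frac{16}{21}\cdot\frac1{32}>0.675.$$

By (C2), $r>0.258$. This proves (22).

For an estimate, expand to second order in $x$ and $y$. Then $H\simeq1-h_1(x^2+y^2)$, with

$$h_1=1-\frac{11}2\,\frac{\zeta(7)-5\zeta(9)+4\zeta(11)}{\zeta(7)-\zeta(9)}\simeq0.754 .$$

The mean of $(S\partial_S)^2f$ is $f_2=\frac2{105}(22\ln2-16)$. We obtain

$$\mathbb E[H\Sigma]\approx\mathbb E[\Sigma_0]-\frac27h_1\,\mathbb E[u^2\Sigma_0]-\frac{64}{21}f_2\simeq0.876 .$$

Thus $r\approx0.39$ at zeroth order and $r\approx0.34$ at second order. These two values are estimates, not bounds.

## Appendix D. Resolvent on the non-Bose perturbations

We define $L$ by closing the form (10) from the functions that are square integrable for the weight $j^2+m_4+m_{\rm in}+m_{\rm out}$. It suffices to work with such functions. Below, $c$ denotes positive constants independent of $\kappa$, and $\|\psi\|_4^2=\int m_4\psi^2dk$.

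### D.1 Coercivity of the four-phonon form

In $L^2(m_4\,dk)$, the form $\mathcal D_4$ is that of $1+\mathcal T$, where $\mathcal T$ is built from the two-leg marginals of $\Omega_4$. Let $\ell(k)=\min(k,1)^3$. Since $j(k)\le(1+k)e^{-k/2}$, these marginals are bounded, for $k\le k'$, by

$$c\,j(k)j(k')\,\ell(k)\Big[(1+k'-k)e^{-(k'-k)/2}+(1+k+k')^6e^{-(k+k')/2}\Big].$$

We also have $m_4\ge c\,j^2\ell(k)(1+k)^2$. At small $k$ this is (12). At large $k$ it follows by keeping only $k_2\in[1,2]$ and $k_3,k_4\ge1$.

The square of each marginal, divided by $m_4(k)m_4(k')$, is therefore integrable. So $\mathcal T$ is a Hilbert–Schmidt operator, and $\|\mathcal T\mathbf 1_{k<\delta}\|\to0$ as $\delta\to0$.

If $\mathcal D_4(\psi)=0$, then $\psi(k_1)+\psi(k_2)$ depends only on $k_1+k_2$, so $\psi$ is affine. By compactness, $\mathcal D_4(\psi)\ge c\|\psi\|_4^2$ whenever $\psi$ is $m_4$-orthogonal to $1$ and $k$.

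Splitting $\psi$ at $k=\delta$ also gives $\mathcal D_4(\psi)\ge\int_0^\delta m_4\psi^2dk-o(1)\|\psi\|_4^2$ as $\delta\to0$. Take a convex combination of the two inequalities and use (12). For any $\eta>0$ and all sufficiently small $\delta$, such a $\psi$ obeys

$$\mathcal D_4(\psi)\ge(1-\eta)\int_0^\delta k^3\psi^2dk+c_\eta\|\psi\|_4^2.\tag{D1}$$

### D.2 Upper bound on the resolvent

In $\mathcal D_5$, keep only the configurations with one outgoing leg below $\delta$ and the other four legs in $[\delta',1/\delta']$, where $\delta'>\delta$. Separate the soft leg from the rest using $(a+b)^2\ge(1-\eta')a^2-b^2/\eta'$.

By Appendix B, the weight of the soft leg is as close to $r$ as we wish when $\delta'$, and then $\delta$, are small. By (14), the other legs cost at most $c(\delta')\,\delta\,\|\varphi\|^2/\eta'$. Thus, for small enough $\delta$,

$$\mathcal D_5(\varphi)\ge(r-\eta)\int_0^\delta\varphi^2dk-\eta\|\varphi\|^2.\tag{D2}$$

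Let $\Pi$ be the orthogonal projector onto $\operatorname{span}\{1,k\}$ for $\langle\cdot,\cdot\rangle$. Any $\varphi$ with $\Pi\varphi=0$ can be written $\varphi=\psi-\Pi\psi$, with $\psi$ as in (D1). Then $\mathcal D_4(\varphi)=\mathcal D_4(\psi)$ and $\|\varphi\|\le\|\psi\|$.

Set $\mathcal N^2=\|\psi\|^2+\kappa^{-3}\|\psi\|_4^2$. The Cauchy–Schwarz inequality gives

$$\|\Pi\psi\|\le c\int j^2(1+k)|\psi|\,dk\le c\,\mathcal N\Big[\int\frac{j^2(1+k)^2\,dk}{1+m_4/\kappa^3j^2}\Big]^{1/2}\le c\,\kappa^{1/2}\mathcal N .$$

Replacing $\varphi$ by $\psi$ in the right-hand side of (D2), and in $s\|\varphi\|^2$, therefore costs $O(\kappa^{1/2})\mathcal N^2$. For small $\kappa$ this is absorbed by enlarging $\eta$ and reducing $c_\eta$. After renaming $\eta$,

$$\langle\varphi,(s+L)\varphi\rangle\ge\int j^2V\psi^2dk,\qquad V=\begin{cases}s+r-\eta+(1-\eta)k^3/\kappa^3,&k<\delta,\\ c/\kappa^3,&k>\delta.\end{cases}$$

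If $s>-r$, we can choose $\eta<s+r$, so $s+L_\perp$ is positive definite. Now use the variational formula

$$\langle g,(s+L_\perp)^{-1}g\rangle=\sup_{\Pi\varphi=0}\big[2\langle g,\varphi\rangle-\langle\varphi,(s+L)\varphi\rangle\big].\tag{D3}$$

Since $\langle g,\varphi\rangle=\langle g,\psi\rangle$, the supremum is at most $\int j^2g^2\,dk/V$. Divide by $\kappa$, let $\kappa\to0$, and then let $\eta\to0$. This gives the upper bound in (26).

### D.3 Lower bound on the resolvent

In (D3), take $\varphi=\psi-\Pi\psi$ with $\psi(k)=\Psi(k/\kappa)$, where $\Psi$ is continuous and compactly supported. Then $\|\Pi\psi\|=O(\kappa)$ and $\mathcal D_5(\Pi\psi)=O(\kappa^2)$.

The off-diagonal part of $\mathcal D_4(\psi)$ is negligible because $\|\mathcal T\mathbf 1_{k<\delta}\|\to0$. That of $\mathcal D_5(\psi)$ is $O(\kappa^2)$, because (14) bounds the two-leg marginals of $\Omega_5$. By (12) and (18), the bracket in (D3) equals

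$$\kappa\int_0^\infty dX\,\big[2g(0)\Psi-(s+r+X^3)\Psi^2\big]+o(\kappa).$$

Letting $\Psi$ approach $g(0)/(s+r+X^3)$ gives the lower bound in (26).
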